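\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\bar a}
\newcommand{\bc}{\bar c}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\ju}{\langle u\rangle}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
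\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }
\allowdisplaybreaks

\title[Bounded solutions of the Landau equation]{Uniqueness and nonuniqueness of bounded solutions of the Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the roles of continuity and of vacuum in the uniqueness problem for the spatially inhomogeneous Landau equation, for all soft potentials including the Coulomb potential. Continuity is not needed: a bounded weak solution whose diffusion matrix satisfies the anisotropic lower bound is unique among all bounded distributional solutions with the same polynomial decay. In the Coulomb case any decay exponent $k>5$ suffices. Vacuum, on the other hand, can destroy uniqueness. For every $\sigma<1$ we construct an initial datum of class $C^\sigma$, with Gaussian decay in velocity, which is smooth and positive for $x\ne0$ and gives rise to two different solutions. Both are uniformly continuous, and both are smooth at positive times. This answers a question of Henderson, Snelson and Tarfulea. The first result is proved by duality and velocity averaging. The second is proved by passing a signal through an infinite sequence of thin layers of gas.
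\end{abstract}
\maketitle

\section{Introduction}

This paper asks whether a bounded solution of the spatially inhomogeneous Landau equation with soft potentials is determined by its initial datum. Henderson, Snelson and Tarfulea \cite{HST} solved the Cauchy problem for bounded, polynomially decaying data, which may contain vacuum regions. They proved uniqueness for H\"older continuous data without vacuum, and they left the general case as an open question. Henderson and Wang \cite{HW} weakened the required modulus of continuity. Recently Wang \cite{W} proved uniqueness for uniformly continuous solutions that decay like $\jv^{-44}$, provided that one of them has an elliptic diffusion matrix.

Two hypotheses thus separate the known results from unconditional uniqueness: continuity, and the absence of vacuum. We show that the first can be removed and that the second cannot.

\subsection{The equation and the solution classes}
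Let $\gamma\in[-3,0)$, $a_\gamma>0$ and $Y=\partial_t+v\cdot\nabla_x$, with $x,v\in\R^3$. As in \cite{W}, put
\[
a(z)=a_\gamma|z|^{\gamma+2}\Big(\mathrm{Id}-\frac{z\otimes z}{|z|^2}\Big),\qquad b(z)=-2a_\gamma|z|^\gamma z,
\]
and $\ba^h=a*_vh$, $\beta^h=b*_vh$, $\bc^h=-\nabla_v\cdot\beta^h$. Then $\partial_i\ba^h_{ij}=\beta^h_j$. The function $\bc^h$ is a positive multiple of $|\cdot|^\gamma*_vh$ if $\gamma>-3$, and of $h$ if $\gamma=-3$. The Landau equation is
\begin{equation}\label{L}
Yh=\ba^h:D_v^2h+\bc^hh=\nabla_v\cdot(\ba^h\nabla_vh-\beta^hh).
\end{equation}
We write $\jv=(1+|v|^2)^{1/2}$ and $\|h\|_{L^{\infty,k}}=\|\jv^kh\|_{L^\infty}$.

\begin{definition*}
Let $k>5$. A function $h\in L^{\infty,k}((0,T)\times\R^6)$ is a \emph{distributional solution} with datum $\fin$ if
\[
\iiint h\big(Y\varphi+\ba^h:D_v^2\varphi+2\beta^h\cdot\nabla_v\varphi\big)\dd v\dd x\dd t+\iint\fin\,\varphi(0)\dd v\dd x=0
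\]
for all $\varphi\in C_c^\infty([0,T)\times\R^6)$. It is a \emph{weak solution} if, in addition, $\nabla_vh\in L^2_{\rm loc}((0,T)\times\R^6)$.
\end{definition*}

The absence of vacuum can be expressed by a condition on the solution or on the datum.
\begin{itemize}
\item[(E)] There is $\lambda>0$ such that, for a.e.\ $(t,x,v)$ and all unit vectors $e$, we have $e\cdot\ba^fe\ge\lambda\jv^\gamma$, and $e\cdot\ba^fe\ge\lambda\jv^{\gamma+2}$ if $e\perp v$.
\item[(N)] There are $\delta,\rho,R>0$ such that for each $x$ there is $v_x\in B_R$ with $\fin\ge\delta\one_{B_\rho(x,v_x)}$.
\end{itemize}
Condition (E) is hypothesis (A2) of \cite{W}, and (N) is the condition used in \cite{HST,HW}.

\subsection{Main results}
Put $k_\gamma=5+2(\gamma+2)_+$. Thus $k_\gamma=5$ for $\gamma\le-2$, and $k_\gamma<9$ always.

\begin{theorem}\label{thm:A}
Let $k>k_\gamma$. Let $f\in L^{\infty,k}((0,T)\times\R^6)$ be a nonnegative weak solution that satisfies {\rm(E)}. Let $g\in L^{\infty,k}((0,T)\times\R^6)$ be a distributional solution, of any sign, with the same datum. Then $f=g$ almost everywhere.
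\end{theorem}

\begin{corollary}\label{cor}
Let $k>\max\{k_\gamma,15/(5+\gamma)\}$, and let $0\le\fin\in L^{\infty,k}(\R^6)$ satisfy {\rm(N)}. For every $T>0$ there is at most one distributional solution in $L^{\infty,k}((0,T)\times\R^6)$ with datum $\fin$. For small $T$ there is exactly one.
\end{corollary}

\begin{theorem}\label{thm:B}
Let $\gamma\in[-3,0)$ and $\sigma\in(0,1)$. There are $T>0$ and a datum $\fin\in C^\sigma(\R^6)$ with $0\le\fin\le Ce^{-|v|^2}$, smooth and positive on $\{x\ne0\}$, for which \eqref{L} has two nonnegative solutions $f$ and $g$ with the following properties.
\begin{itemize}
\item[\rm(i)] Both are uniformly continuous on $[0,T]\times\R^6$, and $f(0)=g(0)=\fin$.
\item[\rm(ii)] Both are smooth for $t>0$ and belong to $L^{\infty,k}([0,T]\times\R^6)$ for every $k$.
\item[\rm(iii)] There are times $t\searrow0$ at which $f(t)\ne g(t)$.
\end{itemize}
\end{theorem}

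\begin{remark}[Comparison with \cite{W}]\label{rem:W}
Corollary~\ref{cor} contains \cite[Theorem 1.1]{W}. Indeed, suppose that $f\ge0$ is uniformly continuous, lies in $L^{\infty,44}$ and satisfies (E). At $t=0$ and $v=0$, condition (E) and the decay of $f$ give $\sup_{|u|<R}\fin(x,u)\ge2\delta$ for all $x$, with fixed $R,\delta>0$. Uniform continuity then gives (N). The corollary removes the continuity of the solutions and of the datum, and it applies for every $k\ge9$. The solutions in Theorem~\ref{thm:B} satisfy every hypothesis of \cite[Theorem 1.1]{W} except (E), so that hypothesis cannot be dropped.
\end{remark}

\begin{remark}[Scope]
The datum of Theorem~\ref{thm:B} satisfies the hypotheses of the existence theorem of \cite{HST}, and it has vacuum only at the point $x=0$. The question raised there therefore has a negative answer. We do not claim that $k_\gamma$ is optimal, and we do not know whether Theorem~\ref{thm:B} holds with a Lipschitz datum.
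\end{remark}

\subsection{Strategy of the proofs}
Let $w=f-g$. For Theorem~\ref{thm:A} we follow \cite{W} in testing $w$ against a solution $\phi$ of the adjoint equation. This bounds $w$ by the pairing of $g\,\ba^w$ with $D_v^2\phi$. In \cite{W} this term is small because $g$ is continuous. Here it is small because $\ba^w$ is a velocity average of $w$: on a time interval of length $\tau$, an averaging lemma gains a power of $\tau$. Without continuity, the Hessian estimate for $\phi$ degenerates as $t\searrow0$. The degeneration is scale invariant, and the gain overcomes it.

Theorem~\ref{thm:B} exploits the fact that, near vacuum, a very small amount of diffusion can change a thin layer of gas by a relative amount of order one. The datum consists of \emph{stages} $n=n_0,n_0+1,\dots$. Stage $n$ crosses stage $n+1$ at time $2^{-n-1}$ and stage $n-1$ at time $2^{-n}$.

Each stage is a switch. Its gas is arranged in fine stripes, which are aimed at the bars of a dense striped \emph{obstacle}. Undisturbed gas hits the bars and is dispersed, and the stage is \emph{off}. If stage $n+1$ is on, it blurs the stripes, a part of the gas passes between the bars, and stage $n$ is \emph{on}. A \emph{mixer} then erases the remaining fine structure, so that pointwise bounds survive. In one solution all stages are off, and in the other all are on.

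The signal must grow along the chain, although each stage has to be too dilute to blur its own stripes. To achieve this we alternate slow and fast stages. A slow stage focuses onto a lattice of small nodes and stays there long enough to disturb many fast packets in turn.

\subsection{Related work}
Alonso, Gualdani and Sun \cite{AGS} obtained uniqueness of continuous solutions for a kinetic model and for the Landau--Coulomb equation with viscosity. Deng and Sakamoto \cite{DS} treat the non-cutoff Boltzmann equation when one solution has a Gaussian lower bound and logarithmic regularity in $x$. They also use a hypoelliptic gain for a norm of negative order in $v$, and they point out that their method should extend to the Landau equation. With vacuum, local well-posedness is known for data in weighted $H^4$ spaces \cite{HST0}. Bounded solutions of the homogeneous Coulomb equation are unique \cite{F}.

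In Sections~\ref{sec:coef}--\ref{sec:A}, the duality scheme and the truncation of the adjoint operator come from \cite{W}, and the anisotropic boxes come from \cite{CSS}. We use the linear estimates of \cite{GIMV,DY}. The averaging lemma is a short-time version of those in \cite{GLPS,DL}.

We know of no earlier example of nonuniqueness for bounded solutions of \eqref{L}. For the hard-sphere Boltzmann equation, nonuniqueness of renormalized solutions has been announced in \cite{OA}. The idea of obtaining two solutions, smooth at positive times, from a cascade that starts at infinitely small scales appears in the work of Coiculescu and Palasek \cite{CP} on the Navier--Stokes equations. The stochastic representation in Section~\ref{sec:diff} was used for lower bounds in \cite{HST0}.

\section{Frames, weights, coefficients}\label{sec:coef}
In Sections~\ref{sec:coef}--\ref{sec:av} the hypotheses of Theorem~\ref{thm:A} hold and $T\le1$. We omit the superscript $f$ on the coefficients. Constants depend on $\gamma$, $k$, $\lambda$ and the $L^{\infty,k}$ norms of $f$ and $g$. We fix a radial function $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$.

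\subsection{Frames and weights}
Let $\Pi_v$ be the orthogonal projection onto $\R v$, and put
\[
\kappa=(1+\gamma/2)_+,\qquad S_v=\jv^{\gamma/2}\Pi_v+\jv^{1+\gamma/2}(\mathrm{Id}-\Pi_v).
\]
If $|v-y|\le4$, then $|S_v\xi|$ and $|S_y\xi|$ are comparable, uniformly in $\xi$ \cite[Lemma 2.1]{W}. Since $k>5+4\kappa$, we can choose $m>2+2\kappa$ and $n>3/2$ with $m+n+2\kappa+3/2<k$. Define
\[
\omega(x,v)=\jv^m\big(1+|x|^2\jv^{-2}\big)^{-n/2}.
\]
Then $\omega\jv^{-k}\in L^2(\R^6)$, the vector $\nabla_v\omega$ is parallel to $v$, and
\begin{equation}\label{om}
\begin{gathered}
|Y\omega|+\jv|\nabla_v\omega|+\jv^2|D_v^2\omega|\le C\omega,\qquad \jx^{-n}\le\omega\le\jv^{m+n}\jx^{-n},\\
\frac{\omega(x,v)}{\omega(x,u)}\le\Omega(v,u):=\max\Big\{\frac{\jv^m}{\ju^m},\frac{\jv^{m+n}}{\ju^{m+n}}\Big\}.
\end{gathered}
\end{equation}

\begin{lemma}[Kernels]\label{lem:ker}
With $z=v-u$, let $\mathsf K(v,u)=\jv^{-\gamma}|z|^\gamma\min\{|z|,\ju\}^2$ and $\mathsf M=\jv^{2\kappa-k}\Omega\,\mathsf K$.
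\begin{itemize}
\item[\rm(a)] We have $|S_v^{-1}a(z)S_v^{-1}|\le C\mathsf K$, and $\int\mathsf K\ju^{-q}\dd u\le C_q$ for every $q>5$.
\item[\rm(b)] There is $\delta>0$ such that $(\jv+\ju+|z|^{-1})^\delta\,\mathsf M\in L^2(\R^3_v\times\R^3_u)$.
\item[\rm(c)] For every $x$ and every function $h=h(v)$,
\[
\|\omega\jv^{2\kappa-k}S_v^{-1}\ba^hS_v^{-1}\|_{L^2_v}+\|\omega\jv^{-k}S_v^{-1}\beta^h\|_{L^2_v}\le C\|\omega h\|_{L^2_v}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $\xi\cdot a(z)\xi=a_\gamma|z|^\gamma|z\wedge\xi|^2$. Moreover,
\[
|z\wedge v|\le|v|\min\{|z|,\ju\},\qquad|z|\le2\jv\min\{|z|,\ju\}.
\]
Splitting $\xi$ into its parts parallel and orthogonal to $v$ gives the first bound in (a). Next,
\[
\mathsf K\le C\begin{cases}\ju^2,&\ju\le\jv/2,\\ \jv^{-\gamma}\ju^{\gamma+2},&\ju\ge2\jv,\\ \jv^{-\gamma}|z|^{\gamma+2}\one_{\{|z|\le3\jv\}},&\text{otherwise.}\end{cases}
\]
Integration in $u$ gives the second bound in (a). Since $m+n>7/2$, $m>\gamma+7/2$ and $\gamma+2>-3/2$, the same three cases give $\|\mathsf M(v,\cdot)\|_{L^2}\le C\jv^{2\kappa-k+m+n}$. This function belongs to $L^2_v$. All inequalities between the exponents are strict, so (b) follows.

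The bound for $\ba^h$ in (c) follows from (a), (b) and \eqref{om}. The kernel $\jv^{-k}\Omega|S_v^{-1}b(z)|$ is at most $C\mathsf M$ for $|z|\ge1$, and at most $C|z|^{\gamma+1}$ for $|z|<1$. Young's inequality now gives the bound for $\beta^h$.
\end{proof}

\subsection{The coefficients}
For $0<s\le1$ and $y\in\R^3$ put $\varrho=s^{1/2}\jy^{-\kappa}$ and $E_\theta(s,y)=y+\varrho S_yB_\theta$. This ellipsoid lies in $B_{\theta\sqrt s}(y)$. The map
\begin{equation}\label{Lam}
(\tilde t,\tilde x,\tilde v)\longmapsto\big(t_0+\varrho^2\tilde t,\ x_0+\varrho^3S_y\tilde x+\varrho^2\tilde t\,y,\ y+\varrho S_y\tilde v\big)
\end{equation}
transforms $\varrho^2Y$ into $\partial_{\tilde t}+\tilde v\cdot\nabla_{\tilde x}$. The diffusion matrix becomes $S_y^{-1}\ba S_y^{-1}$, and the drift becomes $\varrho S_y^{-1}\beta$.

\begin{lemma}\label{lem:coef}
\begin{itemize}
\item[\rm(a)] We have $c\,\mathrm{Id}\le S_v^{-1}\ba S_v^{-1}\le C\,\mathrm{Id}$, $|\beta|\le C\jv^{\gamma+1}$ and $0\le\bc\le C$. In particular $|S_v^{-1}\beta|\le C\jv^\kappa$.
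\item[\rm(b)] There is $\alpha>0$ such that, for $s\le t<T$ and $v,v'\in E_2(s,y)$,
\[
\big|S_y^{-1}\big(\ba(t,x,v)-\ba(t,x',v')\big)S_y^{-1}\big|\le C\big(s^{-3/2}|x-x'|+s^{-1/2}|v-v'|\big)^\alpha.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The upper bounds in (a) follow from Lemma~\ref{lem:ker}(a) and from integration over the same three regions. For the lower bound write $\|\xi\|^2=\xi\cdot\ba\xi$ and $\xi=\xi_\parallel+\xi_\perp$, with $\xi_\parallel=\Pi_v\xi$. By (E) and the upper bound,
\[
\sqrt\lambda\,|S_v\xi_\parallel|\le\|\xi\|,\qquad\sqrt\lambda\,|S_v\xi_\perp|\le\|\xi_\perp\|\le\|\xi\|+C|S_v\xi_\parallel|.
\]

For (b) we use the H\"older estimate of \cite{GIMV}. It states that a weak solution of $Yh=\nabla_v\cdot(A\nabla_vh)+B\cdot\nabla_vh+F$ in the unit backward kinetic cylinder, with measurable uniformly elliptic $A$ and bounded $B$, satisfies $\|h\|_{C^{\alpha_0}}\le C(\|h\|_{L^2}+\|F\|_{L^\infty})$ in the cylinder of radius $1/2$. Here $\alpha_0>0$ and $C$ depend only on the bounds for $A$ and $B$.

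Apply this estimate to $f$ in the variables \eqref{Lam}, with $(t_0,x_0,y)=(t,x,u)$ and $s=t/2$. Since $|(\varrho^3S_u)^{-1}|\le Ct^{-3/2}\ju^5$ and $|(\varrho S_u)^{-1}|\le Ct^{-1/2}\ju^5$, we obtain, for $0<\alpha\le\alpha_0$ and $|u-u'|\le4$,
\[
|f(t,x,u)-f(t,x',u')|\le C\ju^{5\alpha-k}\big(t^{-3/2}|x-x'|+t^{-1/2}|u-u'|\big)^\alpha.
\]
Choose $\alpha$ with $k-5\alpha>5$. As $\ba(t,x',v')=\int a(v-u)f(t,x',u+v'-v)\dd u$, part (b) follows from Lemma~\ref{lem:ker}(a).
\end{proof}

\section{The adjoint problem}
We use the following case of \cite[Theorem 2.6]{DY}, written with time reversed; see also \cite[Theorem 5.2]{W}. Let $\mathcal H(I)$ be the space of functions $u$ with $u,\nabla_vu,D_v^2u,Yu\in L^2(I\times\R^6)$.

\begin{theorem}[Dong and Yastrzhembskiy]\label{thm:DY}
Let $I=(t_1,t_2)$. Let $A$ be symmetric, measurable, bounded and uniformly elliptic, with a modulus of continuity in $(x,v)$ that is independent of $t$. Let $B$ be bounded and measurable. For each $F\in L^2(I\times\R^6)$ there is a unique $u\in\mathcal H(I)$ with $Yu+A:D_v^2u+B\cdot\nabla_vu=F$ and $u(t_2)=0$. It satisfies
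\[
\|D_v^2u\|_{L^2}\le C(\|F\|_{L^2}+\|u\|_{L^2}),
\]
where $C$ depends only on the bounds for $A$ and $B$ and on the modulus.
\end{theorem}

Let $\cP\phi=Y\phi+\ba:D_v^2\phi+2\beta\cdot\nabla_v\phi$. For $R\ge10$ put $\eta_R=\eta(v/R)$, $A^R=\eta_R\ba+(1-\eta_R)\mathrm{Id}$ and
\[
\cP^R\phi=Y\phi+\nabla_v\cdot(A^R\nabla_v\phi)+\eta_R\beta\cdot\nabla_v\phi.
\]
Then $\cP^R=\cP$ on $\{|v|<R\}$.

\begin{proposition}\label{prop:adj}
Let $\tau<T$ and $\Psi\in C_c^\infty((0,\tau)\times\R^6)$ with $\|\Psi/\omega\|_{L^2}\le1$. There is a function $\phi$, belonging to $\mathcal H((s,\tau))$ for every $s>0$, with $\cP^R\phi=\Psi$ and $\phi(\tau)=0$. With constants independent of $R$, it satisfies
\begin{align}
\sup_{0<t<\tau}\|\phi(t)/\omega\|_{L^2(\R^6)}+\|\one_{\{|v|<R\}}S_v\nabla_v\phi/\omega\|_{L^2((0,\tau)\times\R^6)}&\le C\tau^{1/2},\label{E1}\\
\|\one_{\{|v|<R/2\}}\jv^{-2\kappa}S_vD_v^2\phi\,S_v/\omega\|_{L^2((s,2s)\times\R^6)}&\le C(\tau/s)^{1/2}\qquad(0<s\le\tau/2).\label{E2}
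\end{align}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:coef}, Theorem~\ref{thm:DY} applies to $\cP^R$ on each interval $(s,\tau)$. The solutions for different $s$ agree, by uniqueness. Let $\varsigma=(\omega+\varepsilon)^{-1}$ with $\varepsilon>0$. This bounded weight obeys the derivative bounds in \eqref{om}, uniformly in $\varepsilon$.

\step{Step 1: the energy estimate.}
By \eqref{om} and Lemma~\ref{lem:coef}(a),
\[
\varsigma|Y\varsigma|+A^R\nabla_v\varsigma\cdot\nabla_v\varsigma+|\nabla_v\cdot(\varsigma^2\eta_R\beta)|\le C\varsigma^2.
\]
We multiply the equation by $\varsigma^2\phi$ and integrate by parts. This gives
\[
-\frac{\mathrm d}{\mathrm dt}\|\varsigma\phi\|_{L^2}^2+\iint\varsigma^2A^R\nabla_v\phi\cdot\nabla_v\phi\le C\|\varsigma\phi\|_{L^2}^2+2\|\varsigma\phi\|_{L^2}\|\varsigma\Psi\|_{L^2}.
\]
Gronwall's inequality and the limit $\varepsilon\to0$ yield \eqref{E1}.

\step{Step 2: one box.}
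Let $|y|\le R/2+1$ and $J=(s,\min\{3s,\tau\})$. Take a cutoff $\vartheta(t)$ that equals $1$ for $t\le2s$, vanishes for $t\ge3s$ and satisfies $|\vartheta'|\le C/s$. Put
\[
u=\vartheta(t)\,\eta\big(2(\varrho S_y)^{-1}(v-y)\big)\,\varsigma\phi.
\]
Then $u$ vanishes at the right endpoint of $J$. The product rule and Lemma~\ref{lem:coef}(a) give
\[
|\cP u|\le C\one_{E_1(s,y)}\,\varsigma\,\big(|\Psi|+\varrho^{-2}|\phi|+\varrho^{-1}|S_v\nabla_v\phi|\big).
\]
In the variables \eqref{Lam}, Lemma~\ref{lem:coef} shows that on $\{|\tilde v|<2\}$ the diffusion matrix is uniformly elliptic and uniformly H\"older continuous in $(\tilde x,\tilde v)$, and that the drift is bounded. The constants do not depend on $s$ or $y$. Outside $\{|\tilde v|\le1\}$, where $u=0$, we interpolate the coefficients to $\mathrm{Id}$ and $0$. Theorem~\ref{thm:DY} then gives
\[
\|S_yD_v^2u\,S_y\|_{L^2}\le C\big(\|\cP u\|_{L^2}+\varrho^{-2}\|u\|_{L^2}\big).
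\]
After multiplication by $\jy^{-2\kappa}$ we obtain
\[
\|\varsigma\jv^{-2\kappa}S_vD_v^2\phi\,S_v\|_{L^2((s,2s)\times\R^3\times E_{1/2})}\le C\big\|\varsigma\big(|\Psi|+s^{-1}|\phi|+s^{-1/2}|S_v\nabla_v\phi|\big)\big\|_{L^2(J\times\R^3\times E_1)}.
\]

\step{Step 3: summation.}
Choose a maximal disjoint family of ellipsoids $E_c(s,y_i)$, with a small constant $c$. Nearby frames are comparable. Hence the sets $E_{1/2}(s,y_i)$ cover $\R^3$, and the sets $E_1(s,y_i)$ have bounded overlap. We sum the squares of the last inequality over $|y_i|\le R/2+1$, use \eqref{E1} and let $\varepsilon\to0$. This proves \eqref{E2}.
\end{proof}

\section{Velocity averages}\label{sec:av}

\begin{lemma}[Averaging on a short interval]\label{lem:av}
Let $\tau\le1\le\rho$. Suppose that $h,F_0,F_i,F_{ij}\in L^2((0,\tau)\times\R^3\times B_\rho)$ satisfy
\[
Yh=F_0+\partial_{v_i}F_i+\partial_{v_iv_j}F_{ij},\qquad h(0)=0.
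\]
Then, for every $\psi\in C_c^2(B_\rho)$,
\[
\Big\|\int h\psi\dd v\Big\|_{L^2((0,\tau)\times\R^3)}\le C\rho^{3/2}\|\psi\|_{C^2}\,\tau^{1/8}\big(\|h\|_{L^2}+\|F\|_{L^2}\big).
\]
\end{lemma}

\begin{proof}
Take the Fourier transform in $x$, and denote the right-hand side of the equation by $\Sigma$. For every $\mu\ge0$,
\[
\hat h(t,\xi,v)=\int_0^te^{-(\mu+iv\cdot\xi)(t-s)}\big(\mu\hat h+\hat\Sigma\big)(s,\xi,v)\dd s.
\]
If $|\xi|\le1/\tau$, take $\mu=0$, multiply by $\psi$ and integrate by parts in $v$. This gives the estimate at frequency $\xi$, with $\tau$ in place of $\tau^{1/8}$.

If $|\xi|>1/\tau$, take $\mu=|\xi|^{3/4}$. Extend the integrand $\mu\hat h+\hat\Sigma$ by zero outside $(0,\tau)$, and apply Plancherel's theorem in time, with dual variable $\nu$. The multiplier $\mathsf m(v)=\psi(v)/(\mu+i\nu+iv\cdot\xi)$ satisfies
\[
\|\mu\mathsf m\|_{L^2_v}\le C\rho\|\psi\|_{L^\infty}(\mu/|\xi|)^{1/2},\qquad\|\mathsf m\|_{H^2_v}\le C\rho^{3/2}\|\psi\|_{C^2}|\xi|^2\mu^{-3}.
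\]
Both $(\mu/|\xi|)^{1/2}$ and $|\xi|^2\mu^{-3}$ are at most $\tau^{1/8}$.
\end{proof}

The difference $w=f-g$ has zero datum and satisfies
\begin{equation}\label{weq}
Yw=\partial_{v_iv_j}\big(\ba_{ij}w+\ba^w_{ij}g\big)-2\nabla_v\cdot\big(\beta w+\beta^wg\big).
\end{equation}
Put
\[
\cW(\tau)=\|\omega w\|_{L^2((0,\tau)\times\R^6)},\qquad\cA(\tau)=\|\omega\jv^{2\kappa-k}S_v^{-1}\ba^wS_v^{-1}\|_{L^2((0,\tau)\times\R^6)}.
\]
Since $\omega\jv^{-k}\in L^2(\R^6)$, we have $\cW(\tau)\le C\tau^{1/2}$.

\begin{lemma}\label{lem:gain}
There is $\vartheta>0$ such that $\cA(\tau)\le C\tau^\vartheta\cW(\tau)$ for all $\tau<T$.
\end{lemma}

\begin{proof}
For $\rho\ge1$ let
\[
a_\rho(v,u)=a(v-u)\,\eta(v/\rho)\,\eta(u/\rho)\,\big(1-\eta(\rho(v-u))\big).
\]
By Lemma~\ref{lem:ker}(a),(b), the kernel $a-a_\rho$ contributes at most $C\rho^{-\delta}\cW(\tau)$ to $\cA(\tau)$.

For the kernel $a_\rho$, apply Lemma~\ref{lem:av} on $B_{3\rho}$ to $h=\jx^{-n}w$, with $\psi=a_\rho(v,\cdot)$ for each $|v|\le2\rho$. By \eqref{weq}, \eqref{om} and Lemma~\ref{lem:ker}(c), we have $\|h\|_{L^2}+\|F\|_{L^2}\le C\rho^C\cW(\tau)$. Also $\|\psi\|_{C^2}\le C\rho^C$. Hence
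\[
\cA(\tau)\le C\big(\rho^{-\delta}+\rho^C\tau^{1/8}\big)\cW(\tau).
\]
Take for $\rho$ a small power of $1/\tau$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:A} and Corollary~\ref{cor}}\label{sec:A}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose first that $T\le1$. By \eqref{weq}, the function $t\mapsto\omega w(t)$ has a representative that is weakly continuous in $L^2(\R^6)$ and vanishes at $t=0$.

\step{Step 1: the dual identity.}
Let $\Psi$ and $\phi$ be as in Proposition~\ref{prop:adj}, and put $\Phi=\eta(4v/R)\phi$. Compactly supported elements of $\mathcal H$ are admissible test functions in \eqref{weq}. To see this, mollify first in $(t,x)$ and then in $v$, as in \cite[Lemma 5.3]{W}. We test with $\Phi$ times cutoffs in $t$ and $x$. The cutoffs can be removed by \eqref{E1} and \eqref{E2}, and we get
\begin{equation}\label{dual}
-\iint w(s)\Phi(s)=\int_s^\tau\!\!\iint\Big(w\,\cP\Phi+g\,\ba^w:D_v^2\Phi+2g\,\beta^w\cdot\nabla_v\Phi\Big).
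\end{equation}

The function $\psi=\jx^n\Phi$ has bounded support in $v$. By \eqref{E1} and the equation, $\psi\in L^2((0,\tau)\times\R^3;H^1_v)$ and $Y\psi\in L^2((0,\tau)\times\R^3;H^{-1}_v)$. Therefore $\psi\in C([0,\tau];L^2)$. Indeed, the Lions--Magenes lemma applies to the mollifications of $\psi$ in $x$, and the energy identity for their differences shows that they converge in $C([0,\tau];L^2)$. So the left-hand side of \eqref{dual} tends to zero as $s\to0$.

\step{Step 2: the estimate.}
For large $R$ we have
\[
|\cP\Phi-\Psi|\le C\one_{\{R/4\le|v|\le R/2\}}\big(|\phi|+|S_v\nabla_v\phi|\big).
\]
By \eqref{E1}, the integral of this error against $|w|$ tends to zero as $R\to\infty$. By \eqref{E1} and Lemma~\ref{lem:ker}(c), the term with $\beta^w$ is at most $C\tau^{1/2}\cW(\tau)$. We split the term with $\ba^w$ over the intervals $(2^{-i-1}\tau,2^{-i}\tau)$ and use \eqref{E2}, which also holds for $\Phi$. Taking the supremum over $\Psi$, we obtain
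\[
\cW(\tau)\le C\tau^{1/2}\cW(\tau)+C\sum_{i\ge0}2^{i/2}\cA(2^{-i}\tau).
\]

\step{Step 3: conclusion.}
The quantity $\mathcal M(\tau)=\sup_{t\le\tau}t^{-1/2}\cW(t)$ is finite. Step 2 and Lemma~\ref{lem:gain} give
\[
\mathcal M(\tau)\le C(\tau^{1/2}+\tau^\vartheta)\mathcal M(\tau).
\]
Hence $w=0$ on an initial interval whose length depends only on the constants in the hypotheses. Repeating the argument on consecutive intervals proves the theorem for every $T$.
\end{proof}

We now recall the existence theory. A datum is \emph{well distributed} if there are $\delta,\rho,R>0$ such that, for each $x$, there are $x_0\in B_R(x)$ and $v_0\in B_R$ with $\fin\ge\delta\one_{B_\rho(x_0,v_0)}$. Condition (N) implies this property.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3, Lemmas 2.3 and 2.5, Proposition 3.1]{HST}}]\label{thm:HST}
Let $k>\max\{5,15/(5+\gamma)\}$, and let $0\le\fin\in L^{\infty,k}$ be well distributed.
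\begin{itemize}
\item[\rm(a)] There is a nonnegative weak solution $f\in L^{\infty,k}([0,T]\times\R^6)$. The time $T$ and the norm of $f$ are controlled by $\gamma,k,\delta,\rho,R$ and $\|\fin\|_{L^{\infty,k}}$. The solution can be continued as long as this norm stays bounded.
\item[\rm(b)] If $\fin$ satisfies {\rm(N)}, then $f$ satisfies {\rm(E)} on every compact interval of existence.
\item[\rm(c)] If $\fin$ is continuous and belongs to every $L^{\infty,k}$, then $f$ is continuous up to $t=0$ and belongs to every $L^{\infty,k}([0,T]\times\R^6)$. For $t_0>0$, all derivatives of $f$ belong to every $L^{\infty,k}([t_0,T]\times\R^6)$. These bounds depend on $\fin$ only through $\delta,\rho,R$ and its $L^{\infty,k}$ norms.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $f$ be the solution of Theorem~\ref{thm:HST}, with maximal existence time $T_E$. Let $g$ be any distributional solution in $L^{\infty,k}((0,T)\times\R^6)$ with the same datum. By Theorem~\ref{thm:A}, $f=g$ for $t<\min\{T,T_E\}$. The norm of $f$ is thus bounded on this interval, and so $T_E\ge T$.
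\end{proof}

\section{Backward diffusions and tubes}\label{sec:diff}
The rest of the paper is devoted to Theorem~\ref{thm:B}. It is independent of Sections~\ref{sec:coef}--\ref{sec:av}, and we reuse some letters.

\subsection{Populations and labels}
Let $f$ be a solution as in Theorem~\ref{thm:HST}(c). Its coefficients are smooth for $t>0$, with $0\le\ba\le C\jv^2\,\mathrm{Id}$ and $0\le\bc\le C$. Let $(X_s,V_s)_{0\le s\le t}$ be the diffusion that starts from $(x,v)$ at $s=t$ and runs backward in time with generator $-v\cdot\nabla_x+\ba:D_v^2$. We call it a \emph{path}. Then $\dot X_s=V_s$, and in reversed time $V$ is a martingale with covariation $2\ba\dd s$. By It\^o's formula, $h=f$ satisfies
\begin{equation}\label{FK}
h(t,x,v)=\mathbb E\Big[\exp\Big(\int_0^t\bc(s,X_s,V_s)\dd s\Big)\,h(0,X_0,V_0)\Big].
\end{equation}
When the datum is a sum of nonnegative functions, we use \eqref{FK} to define the evolution of each summand. The resulting \emph{populations} add up to $f$. By the Markov property, \eqref{FK} also holds with the time $0$ replaced by any $s<t$.

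The functions $v_i$ and
\[
x_i^\tau:=x_i+(\tau-t)v_i
\]
are constant under free transport, and we call them \emph{labels}. Along a path, $x_i^\tau$ is a martingale with quadratic variation $2\int(\tau-s)^2\ba_{ii}\dd s$. Labels with $i=2,3$ are called \emph{transverse}. The integral $\int\ba_{11}^h(s,X_s,V_s)\dd s$ is the \emph{heating} of the path by $h$.

Let $\mathsf M$ be a continuous martingale on a bounded interval, starting from $0$, with total quadratic variation $Q$. By the Dambis--Dubins--Schwarz theorem \cite[Chapter V]{RY}, it is a time change of a Brownian motion $B$, and its final value is $B_Q$. Hence, for numbers $H,\delta,j>0$,
\begin{equation}\label{mart}
\mathbb P\big(Q\le H,\ \sup|\mathsf M|>j\sqrt H\big)+\mathbb P\big(|Q-H|\le\delta,\ |B_Q-B_H|>j\sqrt\delta\big)\le Ce^{-j^2/2}.
\end{equation}

\subsection{The axes}
Write $x'=(x_2,x_3)$ and identify it with $x_2+ix_3\in\mathbb C$. Given $U_O,U_M\in\mathbb C$, define
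\[
\zeta_0^P(t)=t+\frac{i-3}5,\qquad\zeta_0^O(t)=\zeta_0^P(\tfrac58)+U_O(t-\tfrac58),\qquad\zeta_0^M(t)=\zeta_0^P(\tfrac34)+U_M(t-\tfrac34).
\]
Put $\zeta_n^p(t)=(i/2)^n\zeta_0^p(2^nt)$ for $p\in\{P,O,M\}$. The line $\zeta_n^P$ crosses $\zeta_{n+1}^P$, $\zeta_n^O$ and $\zeta_n^M$ at the times $\frac122^{-n}$, $\frac582^{-n}$ and $\frac342^{-n}$, respectively. We call these three pairs \emph{designated}.

\begin{lemma}\label{lem:lines}
One can choose $U_O$, $U_M$ and $c>0$ with the following properties. The real and imaginary parts of $U_O-1$ are nonzero, and $U_M\ne1$. If $n'\ge n$ and the pair of distinct lines $\zeta_n^p$, $\zeta_{n'}^q$ is not designated, then
\[
|\zeta_n^p(t)-\zeta_{n'}^q(t)|\ge c\,2^{-n}\qquad\text{for }0\le t\le2^{1-n}.
\]
\end{lemma}

\begin{proof}
By scaling we may take $n=0$. Write $m=n'$, $U_P=1$, $t_O=5/8$ and $t_M=3/4$. As $m\to\infty$, the lines $\zeta_m^q$ accumulate only at the four lines $t\mapsto i^mU_qt$, which we include as the case $m=\infty$. By compactness, it suffices to exclude intersections.

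Let $p=q=P$ and $m\ge2$. We have $\operatorname{Im}\zeta_0^P=1/5$. For even $m$, $|\operatorname{Im}\zeta_m^P|\le1/20$. For odd $m$, $|\operatorname{Re}\zeta_m^P|\le1/40$, so an intersection would force $t\ge1/2$. But then $|\operatorname{Im}\zeta_m^P|\ge t-3/40>1/5$.

The other cases hold for almost every $(U_O,U_M)$. We use that a line in space-time, through a fixed point outside a given line, misses that line for almost every velocity.
\begin{itemize}
\item If $q=P\ne p$ and $m\ge1$, the line $\zeta_0^p$ passes through a fixed point that is not on $\zeta_m^P$.
\item If $p=P\ne q$ and $m\ge1$, the line $\zeta_m^q$ passes through a fixed point that is not on $\zeta_0^P$.
\item If $\{p,q\}=\{O,M\}$, then for almost every $U_q$ the line $\zeta_m^q$ misses the point $(t_p,\zeta_0^P(t_p))$. For almost every $U_p$ it then misses $\zeta_0^p$.
\item If $p=q\ne P$, an intersection means that
\[
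(1-i^m)U_p\,t=\big((i/2)^m-1\big)\big(\zeta_0^P(t_p)-t_pU_p\big).
\]
This confines $\zeta_0^P(t_p)/U_p$ to a fixed line in $\mathbb C$.\qedhere
\end{itemize}
\end{proof}

\section{The initial datum}\label{sec:data}

\subsection{Parameters}
Fix $G$ with $G^{1-\sigma}>16$, and put $V_0=1000G$ and $W=100V_0$. The \emph{tube} with \emph{axis} $D\zeta_n^p$ is the set
\[
|x'-D\zeta_n^p(t)|\le10W(2^{-n}+t).
\]
By Lemma~\ref{lem:lines} we can fix $D\ge10W$ so large that the following holds. For $t\le2^{1-n}$, a tube of index $n$ has distance at least $2^{-n}$ from every other tube of index $n'\ge n$. The only exception is a designated pair, at times within $2^{-n}/1000$ of its crossing time. We also require $D|U_M-1|$, $D|\operatorname{Re}(U_O-1)|$ and $D|\operatorname{Im}(U_O-1)|$ to exceed $10W$.

The datum contains a \emph{stage} for each $n\ge2j_0$. The large integer $j_0$ is chosen last. Constants may depend on $\gamma$, $G$ and $D$, but not on $j_0$ or $n$.

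For stage $n$ we put $j=\lfloor n/2\rfloor$ and work in the \emph{units of cycle $j$},
\[
(t,x,v,f)\longmapsto(4^jt,\ 4^jx,\ v,\ 4^{-j}f).
\]
This preserves the equation and the heating. We also translate $x_2$ so that the axis $D\zeta_{2j+1}^P$ lies in $\{x_2=0\}$. In these units let
\[
T_*=4^j2^{-n}\in\{\tfrac12,1\},\qquad t_r=\tfrac12T_*,\qquad t_o=\tfrac58T_*,\qquad t_m=\tfrac34T_*,\qquad y:=x_1^{t_o}.
\]
Put $\epsilon_{2j+1}=G^{-j}$, $\epsilon_{2j}=j^7G^{-j}$ and $\epsilon=\epsilon_n$. The other parameters are
\begin{gather*}
r=j^{-30},\qquad d=r^4,\qquad\ell=j^{-3001},\qquad L=j^4\epsilon,\\
\Delta=j^{120}G^{-j},\qquad H_o=(\Delta/r^8)^2=j^{720}G^{-2j},\qquad\Delta_o=j^{3000}G^{-j}.
\end{gather*}
We write $\|s\|_r=\operatorname{dist}(s,r\Z)$. A hat on a label means that the corresponding label of the relevant axis is subtracted; the first component of every axis is zero. Fix an even function $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.

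\subsection{The populations of a stage}
Given $\tau$, $\nu$ and $\cV$, let $E(\theta)$ be the set on which
\begin{align}
&|x_1^\tau|\le\theta\nu\Delta,\qquad\|x_1^\tau/\Delta\|_r\le\theta\nu r^3,\qquad|v_1|\le\theta\cV\Delta,\label{set1}\\
&|x_2^\tau|\le\theta\nu,\qquad\|x_2^\tau\|_r\le\theta\nu r^3,\qquad|\hat v_2|\le\theta\cV,\qquad\|x_2^{t_o}\|_d\le\theta\ell,\label{set2}\\
&|\hat x_3^{t_r}|\le\theta,\qquad|\hat v_3|\le\theta V_0.\label{set3}
\end{align}
The hats refer to $D\zeta_n^P$. Each of these nine inequalities has the form $|s|\le\theta s_0$. Let $\Xi$ be the product of the nine cutoffs $\chi(s/s_0)$, so that $\one_{E(1)}\le\Xi\le\one_{E(2)}$. A \emph{packet} is a population $P$ whose datum is the value at $t=0$ of
\begin{equation}\label{P0}
P^0=A\,\Xi\,\Big(1-\chi\Big(\frac{\|y\|_L}{8\epsilon}\Big)\Big),\qquad A=\frac{\mu\,d}{\Delta\,\ell}.
\end{equation}
The last factor cuts the stripes. There are two kinds of stages.
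\begin{itemize}
\item A \emph{slow} stage, $n=2j+1$, has one packet, with $\tau=\frac12$, $\nu=10$ and $\cV=r$. We define $\mu$ by $\mu r^5=j^7\epsilon_{n-1}^2$. Its axis moves in the direction of $x_3$.
\item A \emph{fast} stage, $n=2j$, has one packet for each $\tau\in\cT=\{\frac12+ir^3:0\le i<1/r\}$, with $\nu=1$ and $\cV=V_0$. We define $\mu$ by $\mu r^3=j^7\epsilon_{n-1}^2$. Its axis moves in the direction of $x_2$ with speed $D$.
\end{itemize}
With these choices,
\begin{equation}\label{gain}
\mu r^6=j^{-9}\epsilon^2\quad\text{(slow)},\qquad\mu r^3=G^2j^{-7}\epsilon^2\quad\text{(fast)}.
\end{equation}

Each stage also has an \emph{obstacle} $O$ and a \emph{mixer} $M$. Their data are the values at $t=0$ of
\begin{align*}
O^0&=A_o\Big(1-\chi\Big(\frac{\|y\|_L}{2\epsilon}\Big)\Big)\chi\Big(\frac y{W\Delta}\Big)\chi\Big(\frac{v_1}{\Delta_o}-4\Big)\chi\Big(\frac{\|x_2^{t_o}\|_d}{10\ell}\Big)\prod_{i=2,3}\chi\Big(\frac{\hat x_i^{t_o}}W\Big)\chi(\hat v_i),\\
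M^0&=j^9\epsilon^2\prod_{i=1}^3\chi\Big(\frac{\hat x_i^{t_m}}W\Big)\chi(\hat v_i).
\end{align*}
Here $A_o=H_o/(\Delta_o\ell)$, and the hats refer to $D\zeta_n^O$ and $D\zeta_n^M$, respectively. The functions $P^0$, $O^0$ and $M^0$ solve the free transport equation, and each is supported in its tube. Fix $R$ so that, for $t\le2$ and in the units of their cycle, their supports lie in $\{|x|+|v|\le R/10\}$.

\subsection{The datum and its truncations}
In the original units, let $\fin$ be the sum of the background $e^{-1/|x|-|v|^2}$ and the data of all stages. In these units the data of stage $n$ are smooth and are supported in $\{|x|\le C4^{-j},\,|v|\le R\}$. They are bounded by $j^C4^jG^{-j}$, and their gradients are bounded by $j^C16^j$. Their $C^\sigma$ norms are therefore at most $j^C16^jG^{-(1-\sigma)j}$, which is summable. So $\fin$ has the properties stated in Theorem~\ref{thm:B}.

Let $\fin^N$ consist of the background and the stages $n\le N$. Let $g^N_{\rm in}$ be the same function, except that the last factor in \eqref{P0} is omitted in stage $N$. Both converge to $\fin$ in $C^\sigma$. Because of the background, they are well distributed with fixed parameters. Theorem~\ref{thm:HST} gives solutions $f^N$ and $g^N$ on a common interval $[0,T]$, with bounds independent of $N$ and $j_0$. We take $2\cdot4^{-j_0}<T$.

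From now until Section~\ref{sec:B}, $f$ denotes either $f^N$ or $g^N$.

\subsection{Locality}
For stage $n$ we use three conventions.
\begin{itemize}
\item An event holds \emph{with high probability} (w.h.p.) if it fails with probability at most $Ce^{-cj^2}$.
\item A pointwise error in a population is \emph{negligible} if it is at most $e^{-j^{3/2}}$.
\item We write $a\lesssim b$ for $a\le C(\log j)^Cb$.
\end{itemize}
Since $f\le C\jv^{-12}$, negligible errors, including those of the adjacent stages, contribute at most $e^{-cj^{3/2}}$ to $\ba$ at bounded velocities. This is smaller than every power of $G^{-j}$, and we omit such terms.

In the units of cycle $j$ we have $|\ba|\le C4^{-j}\jv^2$ and $\bc\le C4^{-j}$. Thus, for $t\le2$, the exponential factor in \eqref{FK} lies between $1$ and $1+C4^{-j}$. Stopping the path when $|V_s-v|=\jv$ and using \eqref{mart}, we find that w.h.p.
\begin{equation}\label{freeze}
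|V_s-v|+|X_s-x+(t-s)v|\le2^{-j/2}\jv\qquad(0\le s\le t).
\end{equation}
This error is far below every transverse length scale in the construction. It has three consequences.

First, let $x'$ lie in a tube of stage $n$, with $|x|\le2R$ and $t\le1.1T_*$. Up to negligible errors, $f(t,x,\cdot)$ is the sum of the populations of that tube and, near a designated crossing time, of the tube that it crosses. Indeed, by \eqref{freeze} and the separation of the tubes, the path from $(t,x,u)$ w.h.p.\ ends outside the supports of all other data of stages. At its endpoint the background is at most $C\exp(-c4^j/\ju-c\ju^2)\le Ce^{-c2^j}$.

Second, the mixer satisfies
\begin{equation}\label{Mclose}
|M-M^0|\le2^{-j/3}j^9\epsilon^2,
\end{equation}
and it is negligible for $|v|>R$.

Third, a packet is negligible unless $|x|+|v|\le R$ and \eqref{set2}--\eqref{set3} hold with $\theta=5/2$. A path from such a point, with $t\le1.1T_*$, is called a \emph{$P$-path}. W.h.p.\ it satisfies \eqref{set2}--\eqref{set3} with $\theta=3$ at all times. We define \emph{$O$-paths} in the same way, using the transverse cutoffs in $O^0$.

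\section{Upper bounds for the populations}\label{sec:upper}
Put $V_*=j^2H_o^{1/2}$. For a packet, let $\cS$ be the set on which \eqref{set2}--\eqref{set3} hold with $\theta=3$, and on which $|y|\le W\Delta/2$ and $|v_1|\le V_*$. Define
\[
\cE=\frac{r^3}{r^3+\|x_1^\tau/\Delta\|_r}\cdot\frac{\cV\Delta}{\cV\Delta+|v_1|}.
\]
Let $\cO$ be the set on which the arguments of all cutoffs in $O^0$, except the first, are at most $3$ in absolute value.

\begin{proposition}\label{prop:env}
For every stage and $0\le t\le1.1T_*$, up to negligible errors,
\begin{equation}\label{env}
P\le C_0A\,\cE\,\one_\cS\quad\text{for each packet},\qquad O\le2A_o\one_\cO.
\end{equation}
\end{proposition}

We first prove two lemmas under the assumption that \eqref{env} holds, for all stages, up to the starting time of the paths considered. Put $t_o^\pm=t_o\pm40\ell$ and $I_o=[t_o^-,t_o^+]$.

\begin{lemma}[Heating]\label{lem:heat}
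W.h.p.\ a $P$-path of stage $n$ has the following properties.
\begin{itemize}
\item[\rm(a)] Its heating by the packets of stage $n$ during $[0,0.8T_*]$ is $\lesssim j^{-7}\epsilon^2$.
\item[\rm(b)] Its heating by the obstacle is $\lesssim j^{-2040}G^{-2j}$ outside $I_o$, and $\lesssim H_o$ in total.
\item[\rm(c)] Its heating by stage $n+1$ is $\lesssim j^7\epsilon^2$.
\item[\rm(d)] Its total heating, apart from that by the obstacle during $I_o$, is at most $j^{52}G^{-2j}$. Outside $I_o$, the labels $v_1$, $y$ and $x_1^\tau$ vary by at most $j^{-2}r^3\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
\step{Step 1: reduction to densities.}
For bounded $z$ we have $a_{11}(z)\le C|(z_2,z_3)|^{-1}$. Suppose that $0\le h\le\bar h(v_1,v_2)\one_{\{|v|\le R\}}$. Integrating first in the third variable, we get for bounded $v$
\begin{align*}
\ba_{11}^h(v)&\le C\iint\bar h(u_1,u_2)\log\big(2+|v_2-u_2|^{-1}\big)\dd u_1\dd u_2\\
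&\le C(\log j)^2\iint\bar h\dd u_1\dd u_2+Ce^{-(\log j)^2/2}\sup_{u_2}\int\bar h\dd u_1.
\end{align*}
For the functions in \eqref{env}, the last term is at most $C_pj^{-p}G^{-2j}$ for every $p$, and we omit it. It remains to estimate the density $\rho(t,x)=\iint\bar h$.

\step{Step 2: the density of a packet.}
Let $s=|t-\tau|$, and put
\[
\mathsf m(t)=r^2\cV+\frac{r^3\cV}{r^3+\cV s},\qquad\Gamma(t)=1+\frac r{\ell+|t-t_o|}.
\]
Fix $(t,x)$. The integral of the first factor of $\cE$ over $\{|v_1|\le2^i\cV\Delta\}$ is $\lesssim\Delta\min\{2^i\cV,\,2^i\cV r^2+r^3/s\}$. Summing over the $O(\log j)$ dyadic shells below $V_*$ gives $\int\cE\one_\cS\dd v_1\lesssim\Delta\,\mathsf m$.

The second and third conditions in \eqref{set2} confine $v_2$ to $C(1+\cV s/r)$ intervals $J$ of length $Cr^3\cV/(r^3+\cV s)\ge cr^3$. In each of them, the fourth condition selects a set of measure at most
\[
C\Big(\frac\ell d|J|+\frac\ell{\ell+|t-t_o|}\Big)\le C\frac\ell d\,|J|\,\Gamma.
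\]
Hence $\rho\lesssim\mu\Gamma\mathsf m^2$, that is,
\begin{equation}\label{rho}
\rho\lesssim\frac{\mu\Gamma r^6}{(r^2+s)^2}\quad\text{(slow)},\qquad\rho\lesssim\mu\Gamma\Big(r^4+\frac{r^6}{(r^3+s)^2}\Big)\quad\text{(fast)}.
\end{equation}
We have $\int\Gamma\dd t\le C$, and $\Gamma\le C$ away from $t_o$. Therefore, summing over the packets of one stage,
\begin{equation}\label{crude}
\sum\int\sup_x\rho\dd t\lesssim\begin{cases}\mu r^4=j^{51}G^{-2j}&\text{(slow)},\\ \mu r^2=G^2j^{37}G^{-2j}&\text{(fast)}.\end{cases}
\end{equation}

\step{Step 3: proof of {\rm(a)}.}
In a slow stage we have $s\ge1/10$ on $[0,0.8T_*]$. So the heating is $\lesssim\mu r^6$.

In a fast stage there are $1/r$ packets. The term $r^4$ in \eqref{rho} and the times $s\ge r$ contribute $\lesssim\mu r^3$ in total. It remains to treat the second term for $s\le r$, where $\Gamma\le C$. Let $\delta_\tau$ be the value of $\|x_2^\tau\|_r$ at the starting point of the path. By \eqref{freeze} and \eqref{set2}, the path can meet the packet with parameter $\tau$ only when $\delta_\tau\le C(r^3+s)$. So that packet contributes $\lesssim\mu r^6/(r^3+\delta_\tau)$. The numbers $x_2^\tau$, $\tau\in\cT$, form a progression with step comparable to $r^3$ and length at most $Cr^2$. Hence
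\[
\sum_{\tau\in\cT}\frac{r^6}{r^3+\delta_\tau}\lesssim r^3.
\]
In both cases (a) follows from \eqref{gain}.

\step{Step 4: proof of {\rm(c)}.}
We use the units and the parameters of stage $n+1$. If that stage is fast, the path meets it at times near $1$. There the sum of the densities is $\lesssim\mu r^3$.

If stage $n+1$ is slow, its density vanishes unless $\|x_2\|_r\le Cr(r^2+s)$, and the path has $D/2\le|V_2|\le2D$. While $r^2+s\in[\lambda,2\lambda]$, the path therefore spends a time at most $Cr\lambda(1+\lambda/r)$ in this set. This contributes $\lesssim\mu r^6\lambda^{-2}(r\lambda+\lambda^2)\le C\mu r^5$. We sum over dyadic $\lambda\ge r^2$. In both cases (c) follows from the definition of $\mu$.

\step{Step 5: proof of {\rm(b)} and {\rm(d)}.}
Now let $s=|t-t_o|$. The density of the obstacle satisfies
\begin{equation}\label{rhoO}
\rho\le CA_o\min\Big\{\Delta_o,\frac\Delta s\Big\}\min\Big\{1,\frac\ell d+\frac\ell s\Big\}.
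\end{equation}
Its integral in time is $\lesssim H_o$. Its integral over $s\ge cd$ is
\[
\lesssim A_o\Delta\ell/d=j^{-2040}G^{-2j}.
\]
For $40\ell<s<cd$ the path does not meet $\cO$. Indeed, $\|x_2^{t_o}\|_d$ is at most $3\ell$ on the path and at most $30\ell$ on $\cO$, while the two values of $v_2$ differ by an amount between $1$ and $C$. This proves (b).

The mixer contributes $\lesssim j^9\epsilon^2\le j^{23}G^{-2j}$. Together with (b) and with \eqref{crude} for the stages $n-1$, $n$ and $n+1$, this gives the first claim in (d). The second follows from \eqref{mart}, because $r^3\Delta=j^{30}G^{-j}$.
\end{proof}

\begin{lemma}[The obstacle]\label{lem:obs}
\begin{itemize}
\item[\rm(a)] Up to negligible errors, $O\le2A_o\one_\cO$ and $|O-O^0|\le j^{-1000}A_o\one_\cO$.
\item[\rm(b)] Consider a $P$-path that starts at a time $t\in I_o$ from a point of $\cS$. There is a number $H\ge0$, depending only on the starting point, and a standard Gaussian variable $Z$ such that w.h.p.
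\[
V_1(t_o^-)=v_1+\sqrt H\,Z+O(j\epsilon).
\]
W.h.p.\ the label $y$ varies by at most $\epsilon/j$ during $I_o$.
\item[\rm(c)] If $t=t_o^+$, then $H=0$ when $\|y\|_L\le\epsilon$, and $H\ge cH_o$ when $\|y\|_L\ge5\epsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
\step{Step 1: proof of {\rm(a)}.}
An $O$-path is heated only by $O$ and by the packets of its own stage. Let $s=|t-t_o|$. By \eqref{rhoO} and \eqref{crude}, its total heating is $\lesssim H_o$. So w.h.p.\ $V_1$ varies by at most $V_*=j^{-2638}\Delta_o$.

The contribution of $O$ to the quadratic variation of $y$ is $\lesssim\int s^2\sup_x\rho\dd t\lesssim j^{-2040}G^{-2j}$. The contribution of the packets is $\lesssim j^{51}G^{-2j}$. So w.h.p.\ $y$ varies by much less than $\Delta$. By \eqref{FK}, this proves the first bound in (a).

If the path starts in $\cO$, it follows that w.h.p.\ $|X_1|\ge\Delta_os/2-4W\Delta$ at all times. On $\cS$ we have $|x_1|\le W\Delta/2+V_*s$. Hence the packets heat the path only for $s\le C\Delta/\Delta_o$. The quadratic variation of $y$ is then $\lesssim j^{-2040}G^{-2j}$ in total, and w.h.p.\ $y$ varies by at most $j^{-1018}\epsilon$. The cutoffs in $O^0$ vary on the scale $\epsilon$ or larger in $y$, on the scale $\Delta_o$ in $v_1$, and on the scale $\ell$ or larger in the transverse labels. Now \eqref{FK} and \eqref{freeze} give the second bound.

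\step{Step 2: proof of {\rm(b)}.}
Let $H$ be the integral of $2\ba_{11}^{O^0}$ over $[t_o^-,t]$ along the free trajectory of the starting point. We compare $H$ with the quadratic variation of $V_1$.

By (a), replacing $O$ by $O^0$ costs $\lesssim j^{-1000}A_o\Delta_o\ell=j^{-1000}H_o$. By Lemma~\ref{lem:heat}(b),(d), w.h.p.\ $X_1$ stays within $CV_*\ell$ of the free trajectory. The other coordinates are controlled by \eqref{freeze}. Near the trajectory, the derivatives of $\ba_{11}^{O^0}$ in $x_1$, $x'$ and $v$ are at most $CA_o\Delta_o$ times $\epsilon^{-1}$, $\ell^{-1}$ and $1$, respectively; here we use that the relative velocity is bounded below. So replacing the path by the free trajectory costs at most
\[
CH_o\big(V_*\ell/\epsilon+2^{-j/2}/\ell\big)\le j^{-1000}H_o.
\]
The packets contribute $\lesssim j^{-7}\epsilon^2$. Thus w.h.p.\ the quadratic variation of $V_1$ is $H+O(\epsilon^2)$, and that of $y$ is $\lesssim\ell^2H_o$. Part (b) follows from \eqref{mart}.

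\step{Step 3: proof of {\rm(c)}.}
Consider obstacle particles located on the free trajectory during $I_o$. Their label $y$ differs from that of the trajectory by at most $C\Delta_o\ell\le\epsilon$. If $\|y\|_L\le\epsilon$, the first factor of $O^0$ therefore vanishes for all of them.

If $\|y\|_L\ge5\epsilon$, then at times within $c\ell$ of $t_o$ we have $O^0=A_o$ for all velocities with $|v_1/\Delta_o-4|\le1$ and $|\hat v_2|,|\hat v_3|\le1$. For these velocities $a_{11}\ge c$, because the relative velocity is of order one and almost orthogonal to the first axis. Hence $H\ge cA_o\Delta_o\ell=cH_o$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:env}]
The bounds \eqref{env} hold at $t=0$. Suppose that they hold for all stages before some time $t_1$, measured in the original units. During an additional time $\delta$, a path with bounded velocity receives heating at most $C\delta$. If $\delta$ is small enough, depending only on $N$, both lemmas thus remain valid up to time $t_1+\delta$. It suffices to deduce \eqref{env} from them, with a constant $C_0$ that does not depend on the one assumed. The bound for $O$ is Lemma~\ref{lem:obs}(a).

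By Lemma~\ref{lem:heat}, along a whole $P$-path $V_1$ varies w.h.p.\ by at most $V_*/2$, and $y$ by at most $r^3\Delta$. So $P$ is negligible outside $\cS$. For $t\le t_o^-$, Lemma~\ref{lem:heat}(d) shows that $P\le2A$ and that $P$ is negligible unless \eqref{set1} holds with $\theta=3$.

Let $t\in I_o$. Use $(y,v_1)$ as coordinates, and let $F_y$ be the set of $v_1$ for which \eqref{set1} holds with $\theta=4$. By Lemma~\ref{lem:obs}(b), up to a negligible error,
\begin{equation}\label{kick}
P\le4A\;\mathbb P\big(v_1+\sqrt H\,Z\in F_y\big).
\end{equation}
We have $x_1^\tau=y+(\tau-t_o)v_1$ and $|\tau-t_o|\ge1/10$. So $F_y$ lies in $\{|v_1|\le4\cV\Delta\}$ and consists of intervals of length at most $Cr^3\Delta$, with spacing comparable to $r\Delta$. The Hardy--Littlewood maximal function of $\one_{F_y}$ is therefore at most $C\cE$. It dominates every Gaussian average, so $P\le CA\cE$.

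For $t>t_o^+$, Lemma~\ref{lem:heat}(d) shows that w.h.p.\ $\cE$ changes by at most a factor $2$ along the path between $t$ and $t_o^+$. This completes the proof.
\end{proof}

\section{Transmission from one stage to the next}
We say that a stage is \emph{off} if, up to negligible errors, each of its packets satisfies
\begin{equation}\label{off}
P\le C_1r^8A\one_\cS\qquad\text{for }0.8T_*\le t\le1.1T_*.
\end{equation}
We say that it is \emph{on} if each of its packets satisfies
\begin{equation}\label{on}
P\ge c_1j^{-6}A\quad\text{on }E(1/2)\qquad\text{for }0.8T_*\le t\le1.1T_*.
\end{equation}
The constants $C_1$ and $c_1$ are those produced by the next lemma.

\begin{lemma}[The switch]\label{lem:switch}
Up to negligible errors, every packet satisfies
\begin{equation}\label{post}
P\le C\big(j^{-4}\cE+r^8\big)A\one_\cS\qquad\text{for }0.8T_*\le t\le1.1T_*.
\end{equation}
Moreover, the following hold.
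\begin{itemize}
\item[\rm(a)] If each packet is negligible at time $t_o^-$ on $\{\|y\|_L\le7\epsilon\}$, then the stage is off.
\item[\rm(b)] There is an absolute constant $c_2>0$, fixed in the proof of Proposition~\ref{prop:chain}, with the following property. If each packet is at least $c_2j^{-2}A$ at time $t_o^-$ on $E(0.9)\cap\{\|y\|_L\le2\epsilon\}$, then the stage is on.
\end{itemize}
\end{lemma}

\begin{proof}
\step{Step 1: the obstacle.}
Let $t=t_o^+$. If $\|y\|_L\ge5\epsilon$, then $H\ge cH_o$, and \eqref{kick} gives $P\le CA\Delta H_o^{-1/2}=Cr^8A$. Hence
\begin{equation}\label{afterO}
P(t_o^+)\le CA\big(\cE\,\one_{\{\|y\|_L<5\epsilon\}}+r^8\big)\one_\cS.
\end{equation}
In case (a), the first term can be omitted, because $y$ varies by at most $\epsilon/j$ during $I_o$. In case (b), we use that $H=0$ for $\|y\|_L\le\epsilon$. Lemma~\ref{lem:obs}(b) then gives
\begin{equation}\label{afterO2}
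P(t_o^+)\ge\tfrac12c_2j^{-2}A\qquad\text{on }E(0.8)\cap\{\|y\|_L\le\epsilon\}.
\end{equation}

\step{Step 2: the mixer.}
Follow a $P$-path from a point of $\cS$ at time $0.8T_*$ down to time $t_o^+$. Let $H'$ be the integral of $2(s-t_o)^2\ba_{11}^{M^0}$ along its free trajectory. This trajectory crosses the set where $M^0=j^9\epsilon^2$ for all $|\hat v_i|\le1$, during a time of order one. So $H'\ge cj^9\epsilon^2\ge L^2$.

By \eqref{freeze}, \eqref{Mclose} and Lemma~\ref{lem:heat}(a),(b), w.h.p.\ the quadratic variation of $y$ is $H'+O(j^{-6}\epsilon^2)$. By \eqref{mart}, the value of $y$ at time $t_o^+$ is then w.h.p.\ within $\epsilon/j$ of a Gaussian variable with variance $H'$. Since $H'\ge L^2$, each of the events $\{\|y\|_L\le\epsilon\}$ and $\{\|y\|_L<5\epsilon\}$ has probability comparable to $\epsilon/L=j^{-4}$, uniformly in the starting point.

\step{Step 3: conclusion.}
Between $1.1T_*$ and $t_o^+$, w.h.p.\ $\cE$ changes by at most a factor $2$, and a path that starts in $E(1/2)$ stays in $E(0.8)$. This follows from Lemma~\ref{lem:heat}(d) and \eqref{freeze}. We apply the Markov property at the times $0.8T_*$ and $t_o^+$. Then \eqref{afterO} and Step 2 give \eqref{post} and (a), while \eqref{afterO2} and Step 2 give (b).
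\end{proof}

\begin{proposition}\label{prop:chain}
In the solution $f^N$ all stages are off. In the solution $g^N$ all stages are on.
\end{proposition}

\begin{proof}
We use downward induction on $n$. Consider a $P$-path of stage $n$ that starts at time $t_o^-$, and let $Q$ be the quadratic variation of $y$ along it. By Lemma~\ref{lem:heat}(a),(b), w.h.p.\ all populations other than those of stage $n+1$ contribute $\lesssim j^{-7}\epsilon^2$ to $Q$. Stage $n+1$ acts only at times near $t_r$, where $(s-t_o)^2$ is comparable to $1$. At those times \eqref{post} applies to it, and so does \eqref{off} or \eqref{on}.

\step{Step 1: off implies off.}
In the notation of stage $n+1$, the function $r^8A\one_\cS$ has density at most $Cr^8\mu$ at these times. Indeed, $v_1$ is confined to a set of measure $C\Delta$, and $v_2$ to a set of measure $C\ell/d$. There are at most $1/r$ packets. So if stage $n+1$ is off, the heating that it causes is
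\begin{equation}\label{leak}
\lesssim r^7\mu\le Cr^2j^7\epsilon_n^2.
\end{equation}
Hence $Q\le j^{-6}\epsilon^2$ w.h.p., and the same is true if $n=N$. By \eqref{mart}, $y$ varies w.h.p.\ by less than $\epsilon$. The datum \eqref{P0} vanishes for $\|y\|_L\le8\epsilon$. So Lemma~\ref{lem:switch}(a) applies. This proves the claim for $f^N$.

\step{Step 2: the heating by a stage that is on.}
Suppose that stage $n+1$ is on and that the path starts in $E(0.9)$. W.h.p.\ it stays in $E(1)$. We claim that w.h.p.
\begin{equation}\label{Qtwo}
\epsilon^2\le Q\le j^4\epsilon^2.
\end{equation}
By \eqref{post}, \eqref{leak} and Step 4 of the proof of Lemma~\ref{lem:heat}, we have $Q\lesssim j^3\epsilon^2$. This gives the upper bound.

For the lower bound we use the units and the parameters of stage $n+1$. Between the two stages we have $a_{11}\ge c$. So we need only measure the set of velocities that lie in the sets $E(1/2)$ of stage $n+1$, at the position of the path. Write $\Delta_1=\Delta$ and $\Delta_2=\Delta_3=1$.

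Suppose that stage $n+1$ is slow, and let $\tau\in\cT$ be the parameter of the fast packet. For $|s-\tau|\le cr^3$ the path satisfies
\[
\|X_i/\Delta_i\|_r\le2r^3,\qquad|X_i|\le2\Delta_i\qquad(i=1,2),
\]
and $X_3$ is within distance $3$ of the slow axis. Since $|s-\frac12|\le2r^2$, every velocity with $|v_i|\le r\Delta_i/2$ satisfies the first three conditions in \eqref{set1} and in \eqref{set2} for the slow packet, with $\theta=1/2$. As $d\ll r$, a fraction at least $c\ell/d$ of these values of $v_2$ satisfies the fourth condition in \eqref{set2}. An interval of values of $v_3$, of length at least $1$, satisfies \eqref{set3}. By \eqref{on}, $\ba_{11}\ge cj^{-6}\mu r^2$ during a time $cr^3$. The heating is at least $cj^{-6}\mu r^5$.

Suppose that stage $n+1$ is fast. The units of stage $n$ are four times larger, and its parameter $\Delta$ is at most $G$ times larger. So for $|s-1|\le c$ the path satisfies $|\hat X_i|\le50G\Delta_i$, $i=1,2,3$, relative to the fast axis. Fix $\tau\in\cT$. The maps $v_i\mapsto x_i^\tau$ have slope close to $-1/2$. Since $V_0=1000G$, for $i=1,2$ the image of $\{|\hat v_i|\le V_0\Delta_i/2\}$ contains $[-\Delta_i/2,\Delta_i/2]$. Hence a set of $v_1$ of measure $cr^2\Delta$ satisfies \eqref{set1} with $\theta=1/2$. Likewise, since $d\ll r^3$, a set of $v_2$ of measure $cr^2\ell/d$ satisfies \eqref{set2}. An interval of $v_3$ of length $1$ satisfies \eqref{set3}. Summing \eqref{on} over the $1/r$ packets gives $\ba_{11}\ge cj^{-6}\mu r^3$ during a time of order one.

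In both cases the definition of $\mu$ gives $Q\ge cj\epsilon_n^2$. This proves \eqref{Qtwo}.

\step{Step 3: on implies on.}
Suppose in addition that $\|y\|_L\le2\epsilon$ at the starting point. At time $0$ the label equals $y+B_Q$, for a Brownian motion $B$. Consider the event that
\[
18\epsilon\le B_s\le L/2\qquad\text{for all }s\in[\epsilon^2,j^4\epsilon^2].
\]
We have $19\epsilon\le B_{\epsilon^2}\le20\epsilon$ with a fixed positive probability. By the reflection principle, $B$ then stays above $18\epsilon$ until time $j^4\epsilon^2$ with probability at least $cj^{-2}$. It reaches $L/2=j^4\epsilon/2$ before that time with probability at most $Ce^{-cj^4}$. So the event has probability at least $2c_2j^{-2}$, for an absolute constant $c_2\in(0,1)$.

On this event, and outside the exceptional events above, \eqref{Qtwo} shows that the path ends in $E(1)\cap\{\|y\|_L\ge16\epsilon\}$. There the datum equals $A$. By \eqref{FK}, the hypothesis of Lemma~\ref{lem:switch}(b) holds, and stage $n$ is on.

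In stage $N$ of $g^N$, the datum equals $A$ on all of $E(1)$. So the hypothesis of Lemma~\ref{lem:switch}(b) holds there as well, which starts the induction. Note that $c_2$, and hence $c_1$, does not deteriorate from one stage to the next. The constant $c_1$ of stage $n+1$ enters only through the inequality $cj\ge1$ in \eqref{Qtwo}, which holds when $j_0$ is large.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\step{Step 1: two limits.}
By Theorem~\ref{thm:HST}(c), along a subsequence $f^N\to f$ and $g^N\to g$ locally uniformly for $t>0$, together with all derivatives. The limits are nonnegative smooth solutions for $t>0$. They belong to every $L^{\infty,k}$, and they are Lipschitz continuous on $[t_0,T]\times\R^6$ for each $t_0>0$.

Along a path we have $\mathbb E\sup_s|V_s-v|^2\le Ct\jv^2$. The data are bounded in $C^\sigma$. So \eqref{FK} gives, in the original units,
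\[
|f^N(t,x,v)-\fin^N(x,v)|\le C\big(t^{1/2}\jv\big)^\sigma,
\]
and the same bound holds for $g^N$. Together with the decay in $v$, this shows that $f(t)$ and $g(t)$ converge uniformly to $\fin$ as $t\searrow0$. This proves (i) and (ii).

\step{Step 2: the limits differ.}
Fix a slow stage $n$, and use its units. Take $t=0.9T_*$ and a point of $E(1/2)$. At this time its tube crosses no other tube. By Proposition~\ref{prop:chain}, for all $N\ge n$ we have at this point
\[
g^N\ge c_1j^{-6}A,\qquad f^N\le C_1j^{-240}A+Ce^{-j^{3/2}}.
\]
Since $A\ge j^{-C}G^{-j}$, it follows that $g^N-f^N\ge\frac12c_1j^{-6}A$. This bound does not depend on $N$, so it passes to the limit. In the original units, $f$ and $g$ therefore differ at time $0.9\cdot2^{-n}$ for every odd $n>2j_0$. This proves (iii).
\end{proof}

\end{document}
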